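\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Hot}{\mathbf{Hot}}
\newcommand{\Hotc}{\mathbf{Hot}_{*,c}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:free}}
\newtheorem*{thmB}{Theorem \ref{thm:pointed}}
\newtheorem*{thmC}{Theorem \ref{thm:minimal}}
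\newtheorem*{thmD}{Theorem \ref{thm:countable}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Which spaces are bounded in the homotopy category?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every limit ordinal $\k$, the classes of spaces for which all
$\k$-indexed diagrams in the homotopy category have privileged weak colimits.
If $\k$ has uncountable cofinality, they are the classes of homotopy discrete
spaces with fewer than $\cf\k$ components. If $\k$ has countable cofinality,
they are the classes of finitely dominated spaces. Thus Heller's claim that all
sets of spaces are bounded, which Arlin and Christensen refuted for the set of
spheres, fails for every space with a non-contractible component. We also prove
their conjecture that the spheres are not bounded among pointed connected
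spaces. There, the only bounded finite-dimensional spaces are the wedges of
circles. Finally, for unpointed spaces, pointed connected spaces and spectra,
we show that no class which jointly reflects isomorphisms is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Hot$ for the homotopy category of CW complexes, $\Hotc$ for that of
pointed connected CW complexes, and $\SH$ for the stable homotopy category.
Sequential colimits seldom exist in these categories, but the mapping telescope
is a good substitute: every cocone factors through it, and maps out of a finite
complex treat it as a true colimit. These two facts drive the proof of Brown's
representability theorem~\cite{brown}.

In~\cite{heller}, Heller based an abstract representability theorem on a
transfinite version of this property, called boundedness, and asserted that
every set of objects of $\Hot$ is bounded~\cite[Prop.~1.2]{heller}. Arlin and
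Christensen~\cite[Theorem~3.1]{AC} showed that the set of spheres is a
counterexample. Their obstruction lives in the fundamental groupoid. It
therefore says nothing about simply connected test spaces, and it disappears
when base points are fixed. They conjectured that the spheres are nevertheless
unbounded in $\Hotc$ as well.

We prove this conjecture, and we find all of the bounded classes in $\Hot$.
\medskip

Our terminology follows~\cite{AC}, except that we allow proper classes.

\begin{definition}
Let $\GG$ be a class of objects in a category $\CC$, let $\k$ be a nonzero
limit ordinal, and let $F_\g:D_\g\to W$ be a cocone on a diagram $D:\k\to\CC$.
\begin{enumerate}
\item The cocone is a \emph{weak colimit} if for each cocone $A_\g:D_\g\to Y$
there is at least one $u:W\to Y$ with $uF_\g=A_\g$ for all $\g$. A weak colimit
is \emph{minimal} if every $e:W\to W$ with $eF_\g=F_\g$ for all $\g$ is
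invertible.\footnote{This is the usage of~\cite{CR}. Some authors use the word
for weak colimits that are privileged with respect to finite objects.}
\item The cocone is \emph{$\GG$-privileged} if
$\colim_\g\CC(S,D_\g)\to\CC(S,W)$ is bijective for all $S\in\GG$.
\item The class $\GG$ is \emph{$\k$-bounded} if all diagrams $\k\to\CC$ admit
$\GG$-privileged weak colimits. It is \emph{bounded} if this holds for all
sufficiently large regular cardinals $\k$.
\item The class $\GG$ \emph{jointly reflects isomorphisms} if every morphism
inverted by all of the functors $\CC(S,-)$, $S\in\GG$, is invertible.
\end{enumerate}
\end{definition}

``Space'' means CW complex, $\cf\k$ is the cofinality of $\k$, and we work in
ZFC. A space is \emph{finitely dominated} if it is a homotopy retract of a
finite complex.
\medskip

Our first result says that Heller's assertion holds only in the trivial case.

\begin{thmA}
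Suppose that $\cf\k>\omega$. A class of spaces is $\k$-bounded in $\Hot$ if and
only if each of its members is homotopy equivalent to a discrete space with
fewer than $\cf\k$ points.
\end{thmA}

No hypothesis is made on the size, dimension or homology of the spaces. In the
pointed category the circle becomes bounded, but the other spheres do not.

\begin{thmB}
Suppose that $\cf\k>\omega$. A class of finite-dimensional spaces is
$\k$-bounded in $\Hotc$ if and only if each of its members is homotopy
equivalent to a wedge of fewer than $\cf\k$ circles. In particular, no class
containing a sphere $S^n$ with $n\geq2$ is $\k$-bounded in $\Hotc$.
\end{thmB}

The last sentence contains the conjecture of Arlin and Christensen.

Both theorems are proved in Section~\ref{se:uncountable}, after the easy
implications are dealt with in Section~\ref{se:easy}. In each counterexample
the diagram is a chain of complexes, and we arrange that the legs of a weak
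colimit $W$ agree on the first term. Two legs then give two extensions over the
same cell, and their difference is a new homotopy class in $W$. A lemma about
finite chains in the complete graph on $\k$ shows that these differences cannot
all vanish. We use them to modify a map $S\to W$: on the top cells when $S$ has
finite cohomological dimension, and along the telescope of skeleta otherwise.

The lemma is an abelian counterpart of~\cite[Lemma~3.13]{AC}. The phenomenon
behind it goes back to Henkin's surjective inverse systems with empty
limit~\cite{henkin} and to Mitchell's work on higher derived
limits~\cite{mitchell}. The modification along skeleta is a twisted form of the
universal phantom map of Gray and McGibbon~\cite{GM}.
\medskip

Heller's representability theorem asks for a bounded set that jointly reflects
isomorphisms. The next result shows that no such set exists, even in $\Hotc$
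and $\SH$, where Brown representability holds.

\begin{thmC}
Suppose that $\cf\k>\omega$, and let $\CC$ be $\Hot$, $\Hotc$ or $\SH$. There is
a diagram $\k\to\CC$ with no minimal weak colimit. Consequently, no class that
jointly reflects isomorphisms in $\CC$ is $\k$-bounded.
\end{thmC}

In particular the sphere spectra are not bounded. As reported in~\cite{AC},
Franke~\cite{franke} proposed to refute Heller's assertion by means of a
Bousfield--Kan differential, but no nonzero differential was found there. Our
stable example supplies one (Remark~\ref{rem:BK}). Related failures are known
for the canonical filtered diagrams of small objects in derived
categories~\cite{CKN,MR}, \cite[Section~5]{CR}; those diagrams are not
well-ordered.

Finally, we treat the remaining ordinals.

\begin{thmD}
Suppose that $\cf\k=\omega$. A class of spaces is $\k$-bounded in $\Hot$, or in
$\Hotc$, if and only if each of its members is finitely dominated.
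\end{thmD}

The difficulty here is that an uncountable complex need not be a countable
union of finite ones. We overcome it with Shelah's singular compactness theorem.

Theorems~\ref{thm:free} and~\ref{thm:countable} complete the classification in
$\Hot$. Together with Theorem~\ref{thm:minimal} and~\cite[Theorem~2.1]{AC},
they show that no class in $\Hot$ both reflects isomorphisms and is
$\k$-bounded for even one limit ordinal $\k$. The classification in $\Hotc$ is
not complete: we do not know whether finite-dimensionality can be dropped from
Theorem~\ref{thm:pointed}. Proposition~\ref{prop:finite} covers many
infinite-dimensional spaces, but we do not decide the case of
$\mathbb{RP}^\infty$, for example.

\section{Some classes are bounded}\label{se:easy}

Given a cocone $F:D\to W$, call a morphism $S\to W$ \emph{captured} if it
factors through some $F_\g$. Say that $S$ \emph{escapes} $D$ if every weak
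colimit of $D$ receives an uncaptured morphism from $S$. In that case every
object having $S$ as a retract also escapes $D$, and no class containing such
an object is $\k$-bounded.

Every diagram has a \emph{standard weak colimit} $U$. It is obtained from the
coproduct of the $D_\g$ by attaching, for all $\g<\b$, a cylinder on $D_\g$
which joins $D_\g$ to $D_\b$ along a cellular representative of the transition
map. The cylinders are reduced in the pointed and stable cases.

If $\cf\k=\omega$, then $\k$-boundedness is equivalent to $\omega$-boundedness.
Indeed, restriction to a cofinal sequence $(\a_j)$ changes neither cocones nor
colimits of sets. Moreover, any $\omega$-diagram $X$ is such a restriction: put
$D_\g=X_j$ for the least $j$ with $\g\leq\a_j$.

\begin{prop}\label{prop:easy}
Let $\k$ be a nonzero limit ordinal.
\begin{enumerate}
\item If $\cf\k=\omega$, the class of finitely dominated spaces is $\k$-bounded
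in $\Hot$ and in $\Hotc$.
\item In $\Hot$, the class of discrete spaces with fewer than $\cf\k$ points is
$\k$-bounded. Every larger discrete space escapes some $\k$-diagram.
\item In $\Hotc$, the class of wedges of fewer than $\cf\k$ circles is
$\k$-bounded. Every larger wedge of circles escapes some $\k$-diagram.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), the telescope is a weak colimit that is privileged for finite
complexes, and hence for their retracts.

In $\Hot$ we have $\pi_0U=\colim\pi_0D_\g$, and in $\Hotc$ van Kampen's theorem
gives $\pi_1U=\colim\pi_1D_\g$. Colimits over $\k$ commute with products of
fewer than $\cf\k$ sets, so the first statements in (2) and (3) follow.

For the second statements, let $D_\g$ be the coproduct of points (or circles)
indexed by $\xi<\g$, for $\g\leq\k$. A weak colimit $W$ of $(D_\g)_{\g<\k}$ maps
compatibly to $D_\k$. A coproduct of at least $\cf\k$ points (or circles) maps
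to $W$ so as to hit the $\xi$th one for a cofinal set of $\xi$. The composite to
$D_\k$ does not factor through any $D_\a$ with $\a<\k$.
\end{proof}

\section{The classification in uncountable cofinality}\label{se:uncountable}

Throughout this section and the next, $\k$ is an ordinal with $\cf\k>\omega$.

\begin{thm}\label{thm:free}
A class of spaces is $\k$-bounded in $\Hot$ if and only if each of its members
is homotopy equivalent to a discrete space with fewer than $\cf\k$ points.
\end{thm}

\begin{thm}\label{thm:pointed}
A class of finite-dimensional spaces is $\k$-bounded in $\Hotc$ if and only if
each of its members is homotopy equivalent to a wedge of fewer than $\cf\k$
circles. In particular, no class containing a sphere $S^n$ with $n\geq2$ is
$\k$-bounded in $\Hotc$.
\end{thm}

Section~\ref{sse:graph} contains the combinatorial input, and
Section~\ref{sse:local} recalls what we need about local coefficients. The
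three subsections after that give counterexamples for spaces of cohomological
dimension one, of finite dimension at least two, and of infinite dimension.

\subsection{An obstruction in the complete graph}\label{sse:graph}

Let $L$ be the free abelian group on the edges $\langle\a,\b\rangle$ with
$\a<\b<\k$. Put $\partial\langle\a,\b\rangle=[\b]-[\a]$, and let
$Z=\ker\partial$ be the group of cycles. For $\xi<\k$, let $r_\xi:L\to L$ fix
the edges $\langle\a,\b\rangle$ with $\a\leq\xi$ and kill the others. For
$0<\g<\b$, set
\[
 p_\g=\langle0,\g\rangle\in L,\qquad
 z_{\g\b}=p_\b-p_\g-\langle\g,\b\rangle\in Z .
\]
Then $r_\xi p_\g=p_\g$ for all $\xi$, and
\begin{equation}\label{eq:triangle}
 r_\xi z_{\g\b}=p_\b-p_\g\qquad\text{for }\xi<\g<\b .
\end{equation}

\begin{lemma}\label{lem:key}
Let $a$ be a nonzero element of an abelian group $Q$, and let
$v_\g\in Z\otimes Q$ be given for $0<\g<\k$. Then there exist $\xi<\g<\b<\k$
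such that
\[
 p_\b\otimes a+r_\xi v_\b\neq p_\g\otimes a+r_\xi v_\g
 \qquad\text{in }L\otimes Q .
\]
\end{lemma}

\begin{proof}
Suppose not. Then $b_\xi=r_\xi(p_\g\otimes a+v_\g)$ does not depend on the
choice of $\g>\xi$, and $r_\xi b_\eta=b_\xi$ for $\xi\leq\eta$. The supports of
the $b_\xi$ thus form an increasing chain of finite sets. Since every countable
subset of $\k$ is bounded, this chain stabilizes. So there is a
$b\in L\otimes Q$ with $r_\xi b=b_\xi$ for all $\xi$.

The coefficient of $[\xi]$ in $\partial x$ depends only on $r_\xi x$. Hence its
coefficient in $\partial b$ is the same as in
$\partial(p_\g\otimes a+v_\g)=([\g]-[0])\otimes a$, for any $\g>\xi$. It follows
that $\partial b=-[0]\otimes a$. But the coefficients of a boundary sum to zero,
so $a=0$.
\end{proof}

Let $V=Z\oplus L$, and define commuting automorphisms $g_\xi$ of $V$ by
\[
 g_\xi(v,x)=(v,\,x+r_\xi v).
\]
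Let $N=V\rtimes\Z^{(\k)}$, where $\Z^{(\k)}$ is free abelian on the $g_\xi$. We
regard $Z$ and $L$ as subgroups of $N$ by means of the two summands of $V$, so
that $Z\cap L=1$. The subgroup $L$ is central, and $N/L=Z\times\Z^{(\k)}$. For
$\xi<\g$, put $q_{\xi\g}=p_\g g_\xi$, where $p_\g\in L$. If $\theta\in N$ has
$Z$-component $v$, then
\begin{equation}\label{eq:conj}
 \theta^{-1}q_{\xi\g}\theta=(p_\g+r_\xi v)\,g_\xi .
\end{equation}
In particular, $z_{\g\b}^{-1}q_{\xi\g}z_{\g\b}=q_{\xi\b}$ for $\xi<\g<\b$,
by~\eqref{eq:triangle}. Let $N_\g$ be the subgroup generated by the $q_{\xi\g}$
with $\xi<\g$. These elements commute and have independent images in
$\Z^{(\k)}$, so $N_\g\cap V=1$.

\begin{lemma}\label{lem:heis}
For any family of elements $\theta_\g\in N$, there exist $\xi<\g<\b$ such that
$(\theta_\b^{-1}q_{\xi\b}\theta_\b)(\theta_\g^{-1}q_{\xi\g}\theta_\g)^{-1}$ is a
nontrivial element of $L$.
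\end{lemma}

\begin{proof}
Combine~\eqref{eq:conj} with Lemma~\ref{lem:key} for $Q=\Z$ and $a=1$.
\end{proof}

\subsection{Local coefficients}\label{sse:local}

We use standard obstruction theory with local coefficients, as
in~\cite[Chapter~VI]{whitehead}. Given a group $\Gamma$, distinct integers
$k_i\geq2$ and $\Gamma$-modules $M_i$, let $Y$ be a CW model of
\begin{equation}\label{eq:Y}
 E\Gamma\times_\Gamma\prod_iK(M_i,k_i).
\end{equation}
It has fundamental group $\Gamma$ and carries tautological classes
$\iota_i\in H^{k_i}(Y;M_i)$. For connected $X$, pointed homotopy classes of maps
$X\to Y$ correspond to pairs $(\phi,(c_i))$, where $\phi:\pi_1X\to\Gamma$ is a
homomorphism and $c_i\in H^{k_i}(X;\phi^*M_i)$. Free homotopy classes are the
orbits of the action
$\lambda\cdot(\phi,(c_i))=(\lambda\phi\lambda^{-1},(\lambda c_i))$ of $\Gamma$.

For a connected space $S$, let $\cd S$ be the supremum of the $n$ such that
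$H^n(S;M)\neq0$ for some local system $M$.

\begin{lemma}\label{lem:cd}
If $\cd S\leq1$, then $S$ is homotopy equivalent to a possibly empty wedge of
circles. If $2\leq n=\cd S<\infty$, then the inclusion $\sk_nS\to S$ has a
homotopy section.
\end{lemma}

\begin{proof}
Put $\pi=\pi_1S$. The map $H^2(\pi;M)\to H^2(S;M)$ is always injective. So in
the first case $\pi$ has cohomological dimension at most one, and is free by the
Stallings--Swan theorem~\cite{swan}. The map $S\to B\pi$ is then an isomorphism
on $\pi_1$ and on cohomology with all local coefficients, hence an equivalence.
In the second case, the obstructions to a section lie in the groups
$H^k(S;\pi_k(S,\sk_nS))$ with $k>n$, which vanish.
\end{proof}

Each diagram $D$ in the rest of this section is a chain of inclusions of pointed
connected complexes. Given a weak colimit $F:D\to W$, we use homotopy extension
to represent the $F_\g$ by cellular maps \emph{which agree on $D_0$}, and we
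base $W$ at the image of the base point. Given a cocone $A:D\to Y$ represented
by pointed maps, we choose a factorization $u:W\to Y$. We deform $u$ so that it
is pointed and $uF_0$ is pointed homotopic to $A_0$. When we work in $\Hot$, the
maps $uF_\g$ and $A_\g$ for $\g>0$ are only known to be freely homotopic.

\subsection{A counterexample for the circle}

The following result is due to Arlin and Christensen~\cite[Section~3]{AC}. We
give a short proof, which is also a model for the later arguments.

\begin{prop}\label{prop:circle}
In $\Hot$, the circle escapes the diagram $D_\g=\bigvee_{\xi<\g}S^1$.
\end{prop}

\begin{proof}
Let $t_\xi$ be the $\xi$th loop. The maps $A_\g:D_\g\to BN$ given by
$t_\xi\mapsto q_{\xi\g}$ form a cocone in $\Hot$, since conjugation by
$z_{\g\b}$ carries $A_\g$ to the restriction of $A_\b$. For a weak colimit $W$,
the map $uF_\g$ sends $t_\xi$ to $\theta_\g^{-1}q_{\xi\g}\theta_\g$, for some
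$\theta_\g\in N$. By Lemma~\ref{lem:heis}, $u$ sends some loop
$F_\b(t_\xi)F_\g(t_\xi)^{-1}$ to a nontrivial element of $L$. If this loop were
captured, its image would be conjugate to an element of some $N_\a$. This is
impossible, because $L$ is central and $N_\a\cap L=1$.
\end{proof}

\subsection{Counterexamples in finite dimension}

\begin{prop}\label{prop:finite}
Let $S$ be a pointed connected space and let $n\geq2$. Suppose that there is a
map $\sigma:S\to K$ to a connected $n$-dimensional complex such that $\sigma^*$
is nonzero on $H^n(K;M_0)$ for some local system $M_0$. Then there is a
$\k$-diagram of pointed connected spaces which $S$ escapes both in $\Hotc$ and
in $\Hot$.
\end{prop}

\begin{proof}
\emph{The coefficients.}
We may take $\sigma$ to be pointed. Put $\pi=\pi_1K$. Since $K$ is
$n$-dimensional, $H^n(K;-)$ preserves surjections, so we may assume that $M_0$
is a free $\Z\pi$-module. Let $\Pi$ be the free product of $\pi$ with a free
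group of sufficiently large infinite rank, so that $M_0$ is a summand of the
left $\Z\pi$-module $R=\Z\Pi$. Then $\sigma^*$ is nonzero on $H^n(K;R)$. The
ring $R$ acts on this group by right multiplication, and
\[
 \fa=\{\rho\in R\mid\sigma^*(x\rho)=0\text{ for all }x\in H^n(K;R)\}
\]
is an additive subgroup of $R$ with $1\notin\fa$.

Let $G$ be the free group on the $g_\xi$, $\xi<\k$. The group
$\Gamma=\Pi\times G$ has trivial centre. It acts on $M=V\otimes R$, with $G$
acting on $V$ and $\Pi$ acting on $R$ by left multiplication. Let $Y$ be the
space~\eqref{eq:Y} for the single module $M$ in degree $n$, with tautological
class $\iota$.

\emph{The diagram.}
Let $K'$ be the wedge of $K$ with enough circles to make $\pi_1K'=\Pi$, and put
\[
 D_0=K'\vee S^{n-1}\vee\bigvee_{\xi<\k}S^1_\xi .
\]
Form $D_\g$ by enlarging $S^1_\xi\vee S^{n-1}$ to $S^1_\xi\times S^{n-1}$ for
each $\xi<\g$. This adds one $n$-cell $e_\xi$ for each $\xi<\g$. Let
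$\phi:\pi_1D_\g\to\Gamma$ be the surjection which is the identity on $\Pi$,
sends $S^1_\xi$ to $g_\xi$, and is trivial on $\pi_1S^{n-1}$. Write $s$ for the
top cell of $S^{n-1}$. In the cellular chain complex of the $\Gamma$-cover, with
suitable lifts and orientations,
\[
 \partial e_\xi=(g_\xi-1)s,
\]
and $s$ occurs in the boundary of no other cell. This holds for $n=2$ as well,
because the loop $s$ is then trivial in $\Gamma$.

\emph{The cocone.}
Let $c_\g$ be the $n$-cocycle on $D_\g$ which vanishes on $D_0$ and has
$c_\g(e_\xi)=(0,p_\g)\otimes1$. For $0<\g<\b$, equation~\eqref{eq:triangle}
shows that $c_\b|_{D_\g}-c_\g$ is the coboundary of the cochain supported on $s$
with value $(z_{\g\b},0)\otimes1$. So the pairs $(\phi,[c_\g])$ define a cocone
$A:D\to Y$ in $\Hotc$, and hence also in $\Hot$. We claim:
\begin{equation}\label{eq:vanish}
 \text{if $h:S\to D_\a$ satisfies $\phi h_*(\pi_1S)\subseteq\Pi$, then
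 $h^*[c_\a]=0$.}
\end{equation}
Indeed, $h$ lifts to the cover corresponding to $\phi^{-1}(\Pi)$, so it is
enough to write $c_\a$ as the coboundary of a cochain that is only
$\Pi$-equivariant. The map $\bigoplus_{\xi<\a}\Z G\,e_\xi\to\Z G\,s$ is the
boundary map of a subforest of the Cayley tree of $G$, so it is a split
injection of abelian groups. Tensoring with $R$, we see that
$\partial:\bigoplus_{\xi<\a}\Z\Gamma\,e_\xi\to\Z\Gamma\,s$ has a $\Pi$-linear
retraction. Composing this retraction with $c_\a$, and extending by zero to the
other cells, gives the required cochain.

\emph{A homotopy class in $W$.}
Let $F:D\to W$ be a weak colimit in either category, and choose $u:W\to Y$ as in
Section~\ref{sse:local}. The pairs classifying $uF_\g$ and $A_\g$ differ by the
action of some $\lambda\in\Gamma$. Both maps induce the surjection $\phi$ on
$\pi_1D_0$, so $\lambda$ is central and therefore trivial. Thus, if $w$ is a
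cellular cocycle representing $u^*\iota$, we have
$F_\g^*w=c_\g+\delta\theta_\g$ for some cochain $\theta_\g$. Let
$v_\g\in Z\otimes R$ be the first component of $\theta_\g(s)$. Then
\[
 (F_\g^*w)(e_\xi)=(0,\;p_\g\otimes1+r_\xi v_\g)\qquad\text{for }\xi<\g .
\]
For $\xi<\g<\b$, the maps $F_\b$ and $F_\g$ agree on the boundary of $e_\xi$.
They therefore have a difference element $d\in\pi_nW$, whose image in
$\pi_nY=M$ is
\[
 m=(F_\b^*w)(e_\xi)-(F_\g^*w)(e_\xi).
\]
Apply Lemma~\ref{lem:key} with $Q=R/\fa$ and $a$ the class of $1$. It lets us
choose $\xi<\g<\b$ so that the coefficient $\rho\in R$ of some edge in the
$L\otimes R$ component of $m$ does not lie in $\fa$. Taking this coefficient is
a $\Pi$-linear map $M\to R$.

\emph{An uncaptured map.}
Choose a cellular $n$-cochain $x$ on $K$ with values in $R$ such that
$\sigma^*[x\rho]\neq0$. The ring $R$ acts on $\pi_nW$ through $F_0$. Let
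$f:K\to W$ agree with $F_0$ on $\sk_{n-1}K$ and differ from it on each $n$-cell
$e$ by $x(e)\cdot d$. Since $F_0^*u^*\iota=0$, the class $f^*u^*\iota$ is
represented by $e\mapsto x(e)m$. Our map $M\to R$ carries this class to
$[x\rho]$, so $(uf\sigma)^*\iota\neq0$.

Because $n\geq2$, the maps $f$ and $F_0|_K$ agree on $\pi_1$. Hence $uf\sigma$
sends $\pi_1S$ into the normal subgroup $\Pi$. Suppose that $f\sigma$ were
homotopic, even freely, to some $F_\a h$. Then $uf\sigma\simeq A_\a h$, so $h$
would satisfy the hypothesis of~\eqref{eq:vanish}. This would give
$(uf\sigma)^*\iota=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
If $2\leq n=\cd S<\infty$, then a homotopy section $\sigma:S\to\sk_nS$ is
surjective on cohomology, so Proposition~\ref{prop:finite} applies. By
Lemma~\ref{lem:cd}, a finite-dimensional member of a $\k$-bounded class is
therefore a wedge of circles. Proposition~\ref{prop:easy}(3) gives the rest.
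\end{proof}

\subsection{Counterexamples in infinite dimension}

When $\cd S=\infty$ there are no top cells to modify. Instead we use one loop
in $W$ for each of infinitely many cohomology classes of $S$, and show that no
single change of base point can undo the effect of all of these loops.

\begin{prop}\label{prop:infinite}
A connected space $S$ with $\cd S=\infty$ escapes some $\k$-diagram in $\Hot$.
\end{prop}

\begin{proof}
\emph{The diagram.}
Put $\pi=\pi_1S$. Choose integers $2\leq k_1<k_2<\cdots$, $\pi$-modules $M_i$,
and cellular cocycles $x_i$ representing nonzero classes in $H^{k_i}(S;M_i)$.
Let $S_i=\sk_{k_i-1}S$. The class of $x_i$ remains nonzero on $S_{i+1}$, which
contains $\sk_{k_i}S$.

Form $D_\g$ from $D_0=S$ by attaching a copy of $S_i\times S^1$ along
$S_i\times\{*\}$, for every $i\geq1$ and every $\xi<\g$. Let $t_{i\xi}$ be the
loop $\{*\}\times S^1$ in this copy.

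\emph{The cocone.}
Consider the restricted product
\[
 \Lambda=\Bigl\{(\lambda_i)\in\prod_{i\geq1}N\Bigm|
 \lambda_i\in Z\text{ for all but finitely many }i\Bigr\},
\]
and put $\Gamma=\pi\times\Lambda$. Let $\Omega=N/Z$ be the set of left cosets,
and let $\omega_0$ be the trivial coset. Let $\Gamma$ act on
$M_i'=M_i\otimes\Z[\Omega]$, with $\pi$ acting on $M_i$ and $\lambda\in\Lambda$
acting on $\Omega$ through $\lambda_i$. Let $Y$ be the space~\eqref{eq:Y} for
the modules $M_i'$ in degrees $k_i$.

Define $\phi_\g:\pi_1D_\g\to\Gamma$ to be the identity on $\pi$ and to send
$t_{i\xi}$ to $q_{\xi\g}$ in the $i$th factor of $\Lambda$. Let $c^i_\g$ be the
cochain on $D_\g$ which equals $x_i\otimes\omega_0$ on $S$ and vanishes on the
other cells. It is a cocycle. Indeed, a $(k_i+1)$-cell outside $S$ has the form
$e\times S^1$, where $e$ is a $k_i$-cell of some $S_j$, and necessarily $j>i$.
Its boundary is $\pm(t_{j\xi}-1)e$ plus cells outside $S$, and $t_{j\xi}$ acts
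trivially on $M_i'$.

We obtain maps $A_\g:D_\g\to Y$. For $0<\g<\b$, the constant sequence with value
$z_{\g\b}$ lies in $\Lambda$. It conjugates $\phi_\g$ to the restriction of
$\phi_\b$, and it fixes $\omega_0$. So $A$ is a cocone in $\Hot$.

\emph{A map to $W$.}
Let $F:D\to W$ be a weak colimit, with $u:W\to Y$ as before. Then $uF_\g$
induces $\theta_\g^{-1}\phi_\g\theta_\g$ on $\pi_1$, for some
$\theta_\g\in\Gamma$. Fix $i$, and apply Lemma~\ref{lem:heis} to the $i$th
coordinates of the $\theta_\g$ to obtain $\xi<\g<\b$. On the $(i,\xi)$th copy of
$S_i\times S^1$, the maps $F_\b$ and $F_\g$ are two self-homotopies of
$F_0|_{S_i}$. Let $\psi_i$ be the first followed by the reverse of the second.
Under $u$, the track of the base point in $\psi_i$ maps to a nontrivial element
$\ell_i\in L$, placed in the $i$th factor of $\Lambda$.

The telescope $T=\bigcup_iS_i\times[i,i+1]$ is homotopy equivalent to $S$.
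Define $f:T\to W$ by using $\psi_i$ on $S_i\times[i,i+1]$. We will show that $f$
is not captured.

\emph{Supports.}
Let $\hat Y\to Y$ be the regular cover with fundamental group $\pi$ and deck
group $\Lambda$. On $\hat Y$, the local system $M_i'$ is a sum of copies of
$M_i$ indexed by $\Omega$, so $\iota_i$ has components
$\iota_{i,\omega}\in H^{k_i}(\hat Y;M_i)$. For a map $g$ into $\hat Y$, put
\[
 \supp_ig=\{\omega\in\Omega\mid g^*\iota_{i,\omega}\neq0\}.
\]
This set is a homotopy invariant of $g$, it can only shrink under
precomposition, and $\supp_i(\lambda g)=\lambda_i\supp_ig$ for
$\lambda\in\Lambda$.

The group $\pi_1T$ is generated by loops in $S_1\times\{1\}$, so $uf$ has a
pointed lift $\hat f:T\to\hat Y$. Let $\hat A_0$ be the pointed lift of $A_0$.
On $S_{i+1}\times\{i+1\}$, the map $\hat f$ is homotopic to the translate of
$\hat A_0|_{S_{i+1}}$ by $(\ell_1,\dots,\ell_i,1,1,\dots)$. Since
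$\hat A_0^*\iota_{i,\omega_0}=[x_i]$ is nonzero on $S_{i+1}$, we get
\[
 \ell_i\omega_0\in\supp_i\hat f\qquad\text{for every }i .
\]

Now suppose that $f\simeq F_\a h$, so that $uf\simeq A_\a h$. Let $\hat D$ be
the connected cover of $D_\a$ corresponding to the normal subgroup
$\phi_\a^{-1}(\pi)$, and let $\hat A:\hat D\to\hat Y$ be the pointed lift of
$A_\a$. Then $h$ has a lift $\hat h:T\to\hat D$, and
$\hat f\simeq\lambda\hat A\hat h$ for some $\lambda\in\Lambda$. The $i$th
coordinate of the image of $\phi_\a$ is $N_\a$. So $c^i_\a$, viewed as an
equivariant cochain on the universal cover of $D_\a$, takes its values in
$M_i\otimes\Z[N_\a\omega_0]$. Hence $\supp_i\hat A\subseteq N_\a\omega_0$, and
therefore
\[
 \ell_i\in\lambda_iN_\a Z\qquad\text{for every }i .
\]
Choose $i$ with $\lambda_i\in Z$, and write $\ell_i=vqv'$ with $v,v'\in Z$ and
$q\in N_\a$. Then $q\in N_\a\cap V=1$, so $\ell_i\in Z\cap L=1$. This is a
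contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $S$ belong to a $\k$-bounded class. Each component $S'$ of $S$ is a retract
of $S$, so it escapes no $\k$-diagram. Proposition~\ref{prop:infinite} shows
that $\cd S'<\infty$. By Lemma~\ref{lem:cd} and Proposition~\ref{prop:finite},
$S'$ is then a wedge of circles, and by Proposition~\ref{prop:circle} this wedge
is empty. So $S$ is homotopy discrete. Proposition~\ref{prop:easy}(2) gives the
bound on its cardinality, as well as the converse.
\end{proof}

\section{Minimal weak colimits need not exist}

\begin{thm}\label{thm:minimal}
Let $\CC$ be $\Hot$, $\Hotc$ or $\SH$. There is a diagram $\k\to\CC$ with no
minimal weak colimit. Consequently, no class that jointly reflects isomorphisms
in $\CC$ is $\k$-bounded.
\end{thm}

The following lemma reduces the theorem to a statement about spheres.

\begin{lemma}\label{lem:minimal}
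Let $F:D\to W$ be a weak colimit of a $\k$-diagram in $\CC$.
\begin{enumerate}
\item If $F$ is $\GG$-privileged and $\GG$ jointly reflects isomorphisms, then
$F$ is minimal.
\item If $F$ is minimal, then every map from a sphere to $W$ is captured.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism of $W$ compatible with $F$ fixes every captured morphism. This
proves (1).

For (2), choose a map of cocones $j:W\to U$ to the standard weak colimit, and
let $x$ be a map from a sphere to $W$. By compactness, $jx$ lands in the
subcomplex $U_\a$ built from the indices at most $\a$, for some $\a<\k$. The
transition maps into $D_\a$ extend to a map $U_\a\to D_\a$. Its composite with
$F_\a$ extends to a map of cocones $k:U\to W$, by choosing representatives of
the remaining legs and homotopies on the remaining cylinders. Thus $kjx$ factors
through $F_\a$. By minimality $kj$ is invertible, and $(kj)^{-1}F_\a=F_\a$. So
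$x$ factors through $F_\a$.
\end{proof}

Spectra have no fundamental group to act on coefficients. In its place we use a
theorem of Dugas and G\"obel~\cite{DG} (see also~\cite{CG}): every
cotorsion-free ring, and in particular every ring whose additive group is free,
is isomorphic to the endomorphism ring of an abelian group.

\begin{prop}\label{prop:stable}
There is a chain of CW spectra $(D_\g)_{\g<\k}$ whose union $D_\k$ is not a weak
colimit in $\SH$. Every weak colimit of this chain receives an uncaptured map
from some sphere.
\end{prop}

\begin{proof}
Make $R=\Z\oplus\Z^{(\k)}\oplus Z\oplus L$ into a ring as follows. The first
summand is spanned by the unit. For $v\in Z$ and a basis element $g_\xi$ of
$\Z^{(\k)}$, put $vg_\xi=r_\xi v\in L$. All other products among the last three
summands are zero. This is associative, since all triple products among those
summands vanish. The additive group of $R$ is free, so
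$R\cong\operatorname{End}(B)$ for some abelian group $B$.

Let $P$ be a Moore spectrum for $B$, and realize each $g_\xi$ by a self-map of
$P$. For $\g\leq\k$, form $D_\g$ from $P$ by attaching a cone along $g_\xi$ for
each $\xi<\g$. Since $H^0(P;B)=R$, there are exact sequences
\[
 R\longrightarrow\prod_{\xi<\g}R\longrightarrow H^1(D_\g;B)
 \longrightarrow H^1(P;B),
\]
natural in $\g$, in which the first map is $\theta\mapsto(\theta g_\xi)_\xi$.
Put $c_0=0$, and for $0<\g<\k$ let $c_\g\in H^1(D_\g;B)$ be the image of the
constant family with value $p_\g$. These classes are compatible, because
$p_\b-p_\g=z_{\g\b}g_\xi$ for $\xi<\g<\b$. So they form a cocone on $D$ with
vertex $\Sigma HB$.

Suppose that some $c\in H^1(D_\k;B)$ restricts to every $c_\g$. Then $c$
vanishes on $P$, so it comes from a family $(b_\xi)_{\xi<\k}$. For each $\g>0$
there is a $\theta_\g\in R$ with $b_\xi=p_\g+\theta_\g g_\xi$ for all $\xi<\g$.
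If $v_\g$ is the $Z$-component of $\theta_\g$, then the $L$-component of $b_\xi$
is $p_\g+r_\xi v_\g$. This contradicts Lemma~\ref{lem:key}. Hence $D_\k$ is not
a weak colimit.

Finally, let $W$ be a weak colimit, with a compatible map $W\to D_\k$. The
composite $\colim\pi_*D_\g\to\pi_*W\to\pi_*D_\k$ is bijective. If all maps from
spheres were captured, the first map would be surjective. Then $W\to D_\k$ would
be an equivalence, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
For spaces, take the diagram of Proposition~\ref{prop:finite} with $S=K=S^2$.
For spectra, take that of Proposition~\ref{prop:stable}. In either case, apply
Lemma~\ref{lem:minimal}.
\end{proof}

\begin{remark}\label{rem:BK}
The Bousfield--Kan spectral sequence
$E_2^{s,t}=\lim^s_\g H^t(D_\g;B)\Rightarrow H^{s+t}(D_\k;B)$ of
Proposition~\ref{prop:stable} lies in the first quadrant, and the class
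$(c_\g)\in E_2^{0,1}$ does not survive. So $d_2:E_2^{0,1}\to E_2^{2,0}$ is
nonzero. Replacing $P$ by a Moore space $M(B,m)$ with $m\geq2$ gives the same
example among $(m-1)$-connected spaces.
\end{remark}

\section{Countable cofinality detects finite domination}

\begin{thm}\label{thm:countable}
Suppose that $\cf\k=\omega$. A class of spaces is $\k$-bounded in $\Hot$, or in
$\Hotc$, if and only if each of its members is finitely dominated.
\end{thm}

Most of the work is algebraic. We use Shelah's singular compactness theorem in
the following form (see~\cite{eklof} or~\cite[Section~IV.3]{EM}; recall that by
Kaplansky's theorem the projective modules are the direct sums of countably
generated projectives).

\begin{prop}[Shelah]\label{prop:shelah}
Let $X$ be a module whose least number of generators is a singular cardinal
$\mu$. Suppose that for each regular uncountable $\nu<\mu$ there is a family of
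projective submodules of $X$, each with fewer than $\nu$ generators, such that
the family is closed under unions of well-ordered chains of length less than
$\nu$, and each subset of $X$ of size less than $\nu$ lies in a member. Then $X$
is projective.
\end{prop}

Fix a nonzero ring $R$. A homomorphism of $R$-modules is the same thing as a
module over the ring of triangular $2\times2$ matrices over $R$. It is
projective as such exactly when it is a split injection between projective
modules. We write $RJ$ for the free module on a set $J$.

\begin{lemma}\label{lem:cofinite}
Let $d:RI\to Q$ be a homomorphism to a free module. Call $J\subseteq I$
\emph{negligible} if the projection $\pr_J:RI\to RJ$ factors through $d$.
Suppose that for every sequence of disjoint subsets $I_0,I_1,\dots$ of $I$, the
set $\bigcup_{j\geq j_0}I_j$ is negligible for some $j_0$. Then some cofinite
subset of $I$ is negligible.
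\end{lemma}

\begin{proof}
Negligible sets are closed under subsets and finite unions. By hypothesis, the
set $I'$ of elements $i$ with $\{i\}$ negligible is cofinite, and every
countable subset of $I'$ is negligible.

We show that $d|_{RJ}$ is a split injection for all $J\subseteq I'$, by
induction on $\mu=|J|$. The countable case has just been noted. For uncountable
$\mu$, choose a set $B$ of at most $\mu$ basis elements of $Q$ with
$d(J)\subseteq RB$, and let $X$ be the module $RJ\to RB$ over the triangular
matrix ring. We must show that $X$ is projective. By induction, the submodules
$RJ'\to RB'$ with $d(J')\subseteq RB'$ and $|J'|,|B'|<\mu$ are projective. If
$\mu$ is singular, Proposition~\ref{prop:shelah} therefore applies.

Suppose that $\mu$ is regular. We use Eklof's stationary set method~\cite{EM}.
Write $X$ as the union of a continuous chain $X_\a=(RJ_\a\to RB_\a)$, $\a<\mu$,
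of such submodules, with $X_0=0$. Let $E$ be the set of $\a$ for which
$X_\b/X_\a$ is not projective for some $\b>\a$. If $E$ is not stationary, we may
pass to a closed unbounded set that contains $0$ and misses $E$. All successive
quotients are then projective, and so $X$ is projective.

Assume for a contradiction that $E$ is stationary. If $X_\b/X_\a$ is not a split
injection, then neither is $X_{\b'}/X_\a$ for any $\b'>\b$. So, after passing to
a closed unbounded set, we may assume that $X_{\a+1}/X_\a$ is not a split
injection for any $\a\in E$. By Solovay's theorem~\cite[Theorem~8.10]{jech}, $E$
contains disjoint stationary sets $E_0,E_1,\dots$. Put
$I_j=\bigcup_{\a\in E_j}(J_{\a+1}\setminus J_\a)$. Some $I_j$ is negligible, say
$\pr_{I_j}=hd$. The set of $\a$ with $h(B_\a)\subseteq RJ_\a$ is closed and
unbounded, so it contains some $\a\in E_j$. For this $\a$, the map
$\pr_{J_{\a+1}\setminus J_\a}h$ kills $B_\a$ and induces a retraction of
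$X_{\a+1}/X_\a$. This contradiction completes the induction.

Now choose $h:Q\to RI'$ such that $hd$ is the identity on $RI'$. The finitely
many elements $hd(i)$ with $i\notin I'$ are supported on a finite set
$I''\subseteq I'$. For $J=I'\setminus I''$ we then have $\pr_Jhd=\pr_J$.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $C$ be a chain complex of projective $R$-modules concentrated in degrees
$0,\dots,n$. If each functor $H^m(C;-)$ preserves countable direct sums, then
$C$ is chain homotopy equivalent to a complex of finitely generated projectives
in degrees $0,\dots,n$.
\end{lemma}

\begin{proof}
We induct on $n$. If $n=0$, write $C_0$ as a summand of a free module. If
infinitely many coordinates were nonzero on $C_0$, projection onto countably
many of them would violate the hypothesis. So $C_0$ is finitely generated.

Let $n>0$. After adding a contractible complex in degrees $n$ and $n-1$, we may
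assume that $C_n=RI$ is free. Embed $C_{n-1}$ as a summand of a free module $Q$.
For disjoint subsets $I_j\subseteq I$, the projection $C_n\to\bigoplus_jRI_j$ is
a cocycle, so it is cohomologous to one with values in a finite subsum. Thus
$d:C_n\to Q$ satisfies the hypothesis of Lemma~\ref{lem:cofinite}. If $J$ is
cofinite and negligible, then $RJ\to d(RJ)$ is a contractible direct summand of
$C$. Removing it, we may assume that $C_n$ is finitely generated. By the five
lemma, the subcomplex of $C$ in degrees less than $n$ now satisfies the
hypothesis of the lemma. The result follows by induction, since $C$ is the cone
of a map from $C_n$, placed in degree $n-1$, to that subcomplex.
\end{proof}

\begin{prop}\label{prop:dominated}
Let $S$ be a connected space. Suppose that every map from $S$ to the telescope
of a sequence of pointed connected spaces is freely homotopic to a map into a
finite stage. Then $S$ is finitely dominated.
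\end{prop}

\begin{proof}
Put $\pi=\pi_1S$. Applying the hypothesis to the skeleta of $S$ shows that $S$
is dominated by some $\sk_nS$. Hence $C_*(\widetilde S)$ is chain homotopy
equivalent to a complex of projective $\Z\pi$-modules in degrees $0,\dots,n$.

Let $M=\bigoplus_{j\geq0}M_j$ be a sum of $\pi$-modules, and let $m\geq1$. A
class in $H^m(S;M)$ is classified by a map to $E\pi\times_\pi K(M,m)$, which is
the telescope of the corresponding spaces for the finite subsums. By hypothesis,
the class therefore vanishes in $H^m(S;\bigoplus_{j\geq j_0}M_j)$ for some
$j_0$. Thus $H^m(S;-)$ preserves countable direct sums. This is automatic for
$m=0$. By Lemma~\ref{lem:perfect}, $C_*(\widetilde S)$ is equivalent to a
complex of finitely generated projectives in degrees $0,\dots,n$.

In particular, $\Z$ is a finitely presented $\Z\pi$-module, so $\pi$ is finitely
generated. It is thus the colimit of a sequence of finitely presented groups.
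The hypothesis, applied to $S\to B\pi$, shows that $\pi$ is a retract of one of
these groups, so $\pi$ is finitely presented. By Wall's theorem~\cite{wall}, a
connected complex is finitely dominated if its fundamental group is finitely
presented and the chain complex of its universal cover is equivalent to a
bounded complex of finitely generated projectives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
By Section~\ref{se:easy}, it remains to show that a member of an
$\omega$-bounded class is finitely dominated. Such a space has finitely many
components, by Proposition~\ref{prop:easy}(2), and each component $S$ is a
retract of it. So it suffices to check the hypothesis of
Proposition~\ref{prop:dominated} for $S$.

Let $(X_j)$ be a sequence of pointed connected spaces with reduced telescope
$T$. Put $D_j=X_j\vee S^1\vee S^1$ and $T'=T\vee S^1\vee S^1$. Let $W$ be a weak
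colimit of $D$ for which all maps $S\to W$ are captured. Since $T'$ is also a
weak colimit, there are maps of cocones $a:T'\to W$ and $b:W\to T'$.

The composite $e=ba$ is freely homotopic to the inclusion on each $D_j$. Deform
$e$ so that the homotopy on $D_0$ is pointed. The track of the homotopy on $D_j$
then centralizes the free factor $\pi_1(S^1\vee S^1)$ of $\pi_1T'$, so it is
trivial. Hence $e$ induces the identity on homotopy groups and is an
equivalence.

For any $f:S\to T'$, the map $ae^{-1}f$ is captured, so $f=bae^{-1}f$ factors
through some $D_j$. Collapsing the two circles shows that every map $S\to T$
factors through some $X_j$, as required.
\end{proof}

\end{document}
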